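\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\title[Calabi-Yau supermanifolds]{Calabi-Yau Supermanifolds and the Bogomolov-Tian-Todorov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\ev}{\mathrm{ev}}

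\begin{document}
\begin{abstract}
We prove a Bogomolov-Tian-Todorov theorem for supermanifolds. A Calabi-Yau
supermanifold with projective reduction has unobstructed deformations, over even
and odd parameters, if its odd normal bundle is a sum of nef and big line bundles.
We deduce this from a theorem on framed supermanifolds which contains the classical
theorem for projective manifolds. We show by examples that bigness cannot be dropped,
and that the result fails for ample vector bundles which do not split.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over the complex numbers. Let $X$ be a compact complex supermanifold of
dimension $n|m$. It has a reduced manifold $X_0$, and the normal bundle $N$ of $X_0$
in $X$ is a vector bundle of rank $m$. One calls $X$ \emph{Calabi-Yau} if its Berezinian is trivial.
In that case
\begin{equation}\label{eq:cy}
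\det N\cong K_{X_0}^{-1}.
\end{equation}
Such supermanifolds occur as mirrors of rigid Calabi-Yau manifolds \cite{Sethi}, as
targets of sigma models \cite{Schwarz} and in twistor string theory \cite{Witten}.

For $m=0$ and $X$ K\"ahler, the theorem of Bogomolov, Tian and Todorov
\cite{Bogomolov,Tian,Todorov} says that $X$ has unobstructed deformations. The question
we address is to what extent this remains true for $m>0$. Versal deformations
still exist \cite{Vaintrob}. However the classical proofs rest on the degeneration of
the Hodge to de Rham spectral sequence, and this fails for supermanifolds with
K\"ahler reduction \cite{CNR2}. Yau's theorem fails for them as well \cite{RW}.

\medskip

Let $\Art$ be the category of finite dimensional, local, supercommutative
$\C$-algebras. We say that $X$ is \emph{unobstructed} if for every surjection $R'\to R$
in $\Art$, every deformation of $X$ over $R$ lifts to $R'$. The following is our main result.

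\begin{theorem}[Theorem \ref{thm:big} below]\label{thm:A}
Let $X$ be a Calabi-Yau supermanifold with $X_0$ projective. If $N$ is a direct sum of
nef and big line bundles, then $X$ is unobstructed.
\end{theorem}

We do not assume that $X$ is split or projected. The theorem is not explained by the
vanishing of the obstruction space: if $X$ is split then $H^2(X,T_X)$ contains
$H^2(X_0,\Omega^{n-1}_{X_0})$, which is never zero for $n=3$.

Theorem \ref{thm:A} implies Sano's theorem \cite{Sano} that weak Fano manifolds are
unobstructed (take $m=1$, see Remark \ref{rem:sano}). It also solves an existence
problem. For $(X_0,N)$ as in the theorem and $n\ge2$, every class in
$H^1(X_0,T_{X_0}\otimes\Lambda^2N^\vee)$ is the first obstruction to projectedness of some Calabi-Yau
supermanifold (Corollary \ref{cor:green}). Non-projected examples with $X_0=\PP^2$ and
$m=2$ were studied in \cite{CNR1}.

\medskip

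The proof goes through an auxiliary structure. A \emph{framing} of $X$ consists of line
bundles $\cL_1,\dots,\cL_m$, odd sections $\theta_i$ of $\cL_i$ which serve as odd
coordinates, and even sections $s_i$ of a power $\cL_i^k$ which define a simple normal
crossing divisor (see \S\ref{sec:framed}). The multivalued odd functions
$\theta_i/s_i^{1/k}$ define a logarithmic foliation of rank $n|0$ on $X$. We show that
the de Rham complex along this foliation has the degeneration property which the
de Rham complex of $X$ may lack. This leads to the next result, in which no bigness is needed.

\begin{theorem}[Theorem \ref{thm:framed} below]\label{thm:B}
A framed Calabi-Yau supermanifold with projective reduction is unobstructed as a
framed supermanifold.
\end{theorem}

For $m=0$ a framing is the empty datum, so this is the classical theorem in the projective
case. Under the hypotheses of Theorem \ref{thm:A}, and for $n\ge 3$, every deformation of $X$ can be framed.

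\medskip

Finally we show that the hypothesis on $N$ in Theorem \ref{thm:A} cannot be weakened in
either of the two obvious ways.

\begin{theorem}[Propositions \ref{prop:nef} and \ref{prop:ample} below]\label{thm:C}
The following Calabi-Yau supermanifolds are obstructed.
\begin{enumerate}
\item $\PP^{1|2}\times\PP^{1|2}\times\PP^{1|2}$. Here $X_0$ is Fano and $N$ is a sum of
globally generated line bundles.
\item $(\PP^n,\Omega^\bullet_{\PP^n})$ for $n\ge3$. Here $N=T_{\PP^n}$ is ample.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier results known to us are the logarithmic versions of the
Bogomolov-Tian-Todorov theorem. These are due to Katzarkov, Kontsevich and Pantev
\cite{KKP} for anticanonical divisors, and to Sano \cite{Sano} and Iacono \cite{Iacono}
for pluri-anticanonical ones. The strategy of deforming a manifold together with an
auxiliary divisor, and then forgetting the divisor, is taken from \cite{Sano}. We also
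use the $T^1$-lifting method of Ran and Kawamata \cite{Ran,Kawamata,FM} and Deligne's
length argument \cite[Thm.\ 5.5]{De68}. What has to be added is control of the odd
deformations and of those which destroy the splitting, and this is the role of the
sections $\theta_i$. We are not aware of an earlier theorem of Bogomolov-Tian-Todorov type for
supermanifolds of arbitrary odd dimension.
\end{remark}

\section{Notation and conventions}
Sheaves are taken in the analytic topology, and $X_0$ is compact and connected. Modules
and ideals are $\mathbb{Z}/2$-graded, and $(-)_{\ev}$ denotes the even part. Line bundles on
supermanifolds have rank $1|0$. We ignore parity when we identify a sheaf with a vector
bundle on $X_0$. The symbol $\dim$ stands for the total dimension over $\C$, and
$h^*(F)=\sum_q\dim H^q(F)$.

We write $K=K_{X_0}$ and $T_0=T_{X_0}$. Given line bundles $L_1,\dots,L_m$ on $X_0$ and
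$S\subset\{1,\dots,m\}$, we put $L_S=\bigotimes_{i\in S}L_i$, and $S^c$ is the complement of $S$.

\section{Preliminaries on supermanifolds}
This section collects standard material. See \cite{Manin,Rothstein,Vaintrob}.

\subsection{The odd filtration}
Let $J\subset\cO_X$ be the ideal generated by the odd functions. Then
$\cO_X/J=\cO_{X_0}$, the sheaf $E=J/J^2$ is the dual of $N$, and
$J^r/J^{r+1}=\Lambda^rE$. The Berezinian restricts to $K\otimes\det N$ on $X_0$, which
gives \eqref{eq:cy}. One calls $X$ \emph{split} if $\cO_X\cong\Lambda^\bullet E$. A split
supermanifold is Calabi-Yau if and only if \eqref{eq:cy} holds.

If $N=\bigoplus_iL_i$ and \eqref{eq:cy} holds, then
\begin{equation}\label{eq:pieces}
J^r/J^{r+1}=\bigoplus_{|S|=r}L_S^{-1},\qquad L_S^{-1}\cong K\otimes L_{S^c}.
\end{equation}
In particular $J^m\cong K$.

\subsection{Deformations}\label{sec:def}
Let $(R,\mathfrak m)\in\Art$. A deformation $X_R$ of $X$ over $R$ is locally trivial.
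The sheaf of automorphisms of the trivial deformation is $\exp((\cT\otimes\mathfrak m)_{\ev})$,
where $\cT=T_X$. Let $\cT_R$ be the relative tangent sheaf of $X_R$. A surjection $R'\to R$
in $\Art$ is \emph{small} if its kernel $I$ is killed by the maximal ideal of $R'$. The usual
\v Cech arguments give the following.
\begin{enumerate}
\item[(D1)] For a small surjection there is a class in $(H^2(\cT)\otimes I)_{\ev}$ which
vanishes if and only if $X_R$ lifts to $R'$. It is functorial for morphisms of small
surjections.
\item[(D2)] If lifts exist then $(H^1(\cT)\otimes I)_{\ev}$ acts transitively on their
isomorphism classes.
\item[(D3)] Let $W$ be a finite $R$-module and let $R\oplus W$ be the trivial square zero
extension. The lifts of $X_R$ to $R\oplus W$ are classified by
$H^1(\cT_R\otimes_RW)_{\ev}$, naturally in $W$.
\end{enumerate}
These statements only use local triviality. They also hold for deformations of $X$ with a
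locally trivial extra structure, if $\cT$ and $\cT_R$ denote the sheaves of infinitesimal
automorphisms of that structure.

\section{Preliminaries on logarithmic connections}\label{sec:log}
Assume that $X_0$ is projective. Let $k\ge2$, let $L_1,\dots,L_m$ be line bundles on $X_0$ and
let $s_i$ be a section of $L_i^k$ with smooth, possibly empty, zero divisor $H_i$. Assume that
$D=\sum_iH_i$ is a reduced simple normal crossing divisor. Let
$j:U\to X_0$ be the inclusion of its complement.

There is a unique flat logarithmic connection on $L_S^{-1}$ for which the local sections
$\prod_{i\in S}s_i^{-1/k}$ over $U$ are horizontal. Its residue along $H_i$ is $1/k$ if
$i\in S$, and $0$ otherwise. Let $\LL_S$ be its local system of horizontal sections on $U$ and let
\[
A_S^\bullet=\Omega^\bullet_{X_0}(\log D)\otimes L_S^{-1}
\]
be its logarithmic de Rham complex. We need two known facts.
\begin{enumerate}
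\item[(H1)] The map $A_S^\bullet\to Rj_*j^*A_S^\bullet\cong Rj_*\LL_S$ is a quasi-isomorphism.
This holds because no residue is a positive integer \cite[II.3.13, II.3.14]{De70}.
\item[(H2)] The spectral sequence $H^q(A_S^p)\Rightarrow\HH^{p+q}(A^\bullet_S)$ degenerates at
$E_1$. See \cite[3.2.13]{De71} for $S=\emptyset$ and \cite[Thm.\ 3.2]{EV} in general, applied to
$L_S^k\cong\cO(\sum_{i\in S}H_i)$.
\end{enumerate}
Hence we may define a number $b$ by
\begin{equation}\label{eq:b}
b=\sum_{S}\dim H^*(U,\LL_S)=\sum_{S,p}h^*(A_S^p).
\end{equation}

\section{Framed supermanifolds}\label{sec:framed}
Let $X_R$ be a deformation of $X$ over $R\in\Art$. We allow $R=\C$.

\begin{definition}
A \emph{framing} of $X_R$ consists of an integer $k\ge2$ and, for $i=1,\dots,m$, a line bundle
$\cL_i$ on $X_R$, an odd section $\theta_i$ of $\cL_i$ and an even section $s_i$ of $\cL_i^k$.
Writing $L_i=\cL_i|_{X_0}$, we require that
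\begin{enumerate}
\item the restrictions of the $\theta_i$ to $X$ induce an isomorphism $\bigoplus_iL_i^{-1}\to J/J^2$;
\item the restrictions of the $s_i$ to $X_0$ have smooth zero divisors $H_i$, and $D=\sum_iH_i$
is a reduced simple normal crossing divisor.
\end{enumerate}
If $X$ is framed, a \emph{framed deformation} of $X$ is a deformation with a framing,
together with an identification of its restriction to $X$ with the given framing.
\end{definition}

Fix a framing of $X_R$ and a point $x\in X_0$. Renumber so that $x\in H_i$ exactly for $i\le l$.
Near $x$ choose even generators $e_i$ of $\cL_i$. Even units have local $k$-th roots, so we
can arrange that $s_i=e_i^k$ for $i>l$. Write
\[
s_i=z_ie_i^k\quad(i\le l),\qquad\theta_i=\vartheta_ie_i\quad(i\le m).
\]
By (1) and (2) the functions $z_1,\dots,z_l,\vartheta_1,\dots,\vartheta_m$ extend to a system of
coordinates $(z_1,\dots,z_n\,|\,\vartheta_1,\dots,\vartheta_m)$ of $X_R$ over $R$. We call
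$(z,\vartheta,e)$ an \emph{adapted chart}. Adapted charts of $X$ lift to adapted charts of $X_R$, and
in such a chart the framing has constant form. So framed deformations are locally trivial.

From here until the end of \S\ref{sec:obs}, $\cT_R$ denotes the sheaf of $R$-linear infinitesimal
automorphisms of the framed supermanifold $X_R$, and $\cT$ is the corresponding sheaf for $X$.

\begin{lemma}\label{lem:T}
The sheaf $\cT_R$ is an $\cO_{X_R}$-submodule of $T_{X_R/R}$. In an adapted chart it is free on the
commuting even vector fields
\[
\delta_a=z_a\frac{\partial}{\partial z_a}+\frac1k\,\vartheta_a\frac{\partial}{\partial\vartheta_a}
\quad(a\le l),\qquad\delta_a=\frac{\partial}{\partial z_a}\quad(l<a\le n).
\]
\end{lemma}
\begin{proof}
An infinitesimal automorphism is a vector field $v$ together with lifts $e_i\mapsto\lambda_ie_i$
to the $\cL_i$ which kill all $s_i$ and $\theta_i$. This amounts to
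\[
v(z_i)=-k\lambda_iz_i\quad(i\le l),\qquad\lambda_i=0\quad(i>l),\qquad
v(\vartheta_i)=-\lambda_i\vartheta_i\quad(i\le m).
\]
Since $z_i$ is not a zero divisor, $v$ determines the $\lambda_i$. The solutions are
$v=\sum_af_a\delta_a$ with arbitrary $f_a$, where $\lambda_i=-f_i/k$ for $i\le l$.
\end{proof}

Thus $\cT_R$ is locally free of rank $n|0$ and closed under the bracket. Furthermore
$\cT/J\cT=T_0(-\log D)$.

\section{The de Rham complex of a framing}
In this section $X_0$ is projective and $X_R$ is a framed deformation of $X$. The Calabi-Yau
condition is not needed yet. Put
\[
\cA_R^p=\Lambda^p\cT_R^\vee,\qquad\cA^p=\Lambda^p\cT^\vee.
\]
Cartan's formula defines an $R$-linear differential on $\cA_R^\bullet$. In an adapted chart,
$\cA_R^\bullet$ is the Koszul complex of the operators $\delta_1,\dots,\delta_n$ acting on $\cO_{X_R}$.
On $X$ we have
\begin{equation}\label{eq:gr}
J^r\cA^p/J^{r+1}\cA^p=\bigoplus_{|S|=r}A_S^p.
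\end{equation}

\begin{proposition}\label{prop:deg}
For all $p,q,r$ the following hold.
\begin{enumerate}
\item The functor $W\mapsto H^q(\cA_R^p\otimes_RW)$ on finite $R$-modules is exact.
\item The map $H^q(J^r\cA^p)\to\bigoplus_{|S|=r}H^q(A^p_S)$ is surjective, and the map
$H^q(J^r\cA^p)\to H^q(\cA^p)$ is injective.
\end{enumerate}
\end{proposition}

We begin by computing the hypercohomology.

\begin{lemma}\label{lem:top}
For a finite $R$-module $W$ we have $\dim\HH^*(\cA_R^\bullet\otimes_RW)=b\dim W$.
\end{lemma}
\begin{proof}
Put $C^\bullet=\cA^\bullet_R\otimes_RW$. In an adapted chart let
$\vartheta_S=\prod_{i\in S}\vartheta_i$. Then
\[
\cO_{X_R}\otimes_RW=\bigoplus_S\cO_{X_0}\vartheta_S\otimes_\C W,
\]
where $\cO_{X_0}$ stands for the functions of $z$. For $a\le l$ the operator $\delta_a$ acts on the
summand indexed by $S$ as $z_a\partial/\partial z_a+1/k$ if $a\in S$, and as
$z_a\partial/\partial z_a$ otherwise. For $a>l$ it acts as $\partial/\partial z_a$. So $C^\bullet$ is
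locally isomorphic to $\bigoplus_SA_S^\bullet\otimes_\C W$. Being a quasi-isomorphism is a local property,
and hence $C^\bullet\to Rj_*j^*C^\bullet$ is a quasi-isomorphism by (H1).

Over $U$ we have $l=0$. There $C^\bullet$ resolves the local system which in adapted
charts is $\bigoplus_S\vartheta_S\otimes W$, with $\vartheta_i=\theta_i/e_i$ and $e_i^k=s_i$.
Two choices of $e_i$ differ by a $k$-th root of unity, and the local $k$-th roots of $s_i$
on $X_R$ correspond bijectively to those on $X_0$. Therefore this local system is globally
isomorphic to $\bigoplus_S\LL_S\otimes_\C W$. The lemma now follows from \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deg}]
The sheaves $\cA^p_R$ are flat over $R$. We have
\[
b\dim W\le\sum_ph^*(\cA_R^p\otimes_RW)\le\dim W\sum_ph^*(\cA^p)\le\dim W\sum_{S,p}h^*(A_S^p).
\]
The first inequality comes from Lemma \ref{lem:top} and the hypercohomology spectral sequence,
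the second from a composition series of $W$, and the third from \eqref{eq:gr}. By \eqref{eq:b}
the last term is $b\dim W$. So all three are equalities.

It follows that $\sum_ph^*(\cA_R^p\otimes_RW)$ is additive on short exact sequences of modules $W$.
This forces all connecting maps to vanish, which is (1). Equality in the last step forces all
connecting maps of the sequences
\[
0\to J^{r+1}\cA^p\to J^r\cA^p\to\bigoplus_{|S|=r}A_S^p\to0
\]
to vanish, which gives (2).
\end{proof}

\section{Obstructions}\label{sec:obs}
We now bring in the Calabi-Yau condition. Only \eqref{eq:cy} is used.

\begin{theorem}\label{thm:framed}
Let $X$ be a framed supermanifold such that $X_0$ is projective and $\det N\cong K^{-1}$.
For every surjection $R'\to R$ in $\Art$, every framed deformation of $X$ over $R$ lifts to a
framed deformation over $R'$.
\end{theorem}

We need a duality statement. Contraction and cup product give a pairing
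\[
\langle-,-\rangle:H^{n-2}(\cA^1)\times H^2(\cT)\longrightarrow H^n(\cO_X).
\]

\begin{lemma}\label{lem:dual}
Under the hypotheses of Theorem \ref{thm:framed}, for every non-zero $v\in H^2(\cT)$ there is
$\gamma\in H^{n-2}(\cA^1)$ with $\langle\gamma,v\rangle\ne0$.
\end{lemma}
\begin{proof}
Let $r\le m$ be maximal such that $v$ is the image of a class $v'\in H^2(J^r\cT)$. By maximality
the image $(v_S)_S$ of $v'$ in
\[
H^2(J^r\cT/J^{r+1}\cT)=\bigoplus_{|S|=r}H^2(T_0(-\log D)\otimes L_S^{-1})
\]
is not zero. Fix $S$ with $v_S\neq0$. By \eqref{eq:pieces} we have $K\otimes L_S\cong L_{S^c}^{-1}$.
Serre duality on $X_0$ therefore gives $\gamma_0\in H^{n-2}(A^1_{S^c})$ whose product with $v_S$
is non-zero in $H^n(K)$. By Proposition \ref{prop:deg}(2) there is
$\gamma'\in H^{n-2}(J^{m-r}\cA^1)$ whose leading term has component $\gamma_0$ at $S^c$ and no
other components.

Since $J^{m+1}=0$, the contraction $J^{m-r}\cA^1\times J^r\cT\to J^m$ depends only on leading terms.
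In $\Lambda^\bullet E$ the product of $L_{S^c}^{-1}$ with $L_{S'}^{-1}$ is zero when $|S'|=r$ and
$S'\ne S$. So the product of $\gamma'$ and $v'$ in $H^n(J^m)\cong H^n(K)$ is, up to sign, the product of
$\gamma_0$ and $v_S$. It is thus non-zero. Finally $H^n(J^m)\to H^n(\cO_X)$ is injective by
Proposition \ref{prop:deg}(2) with $p=0$. We may take for $\gamma$ the image of $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framed}]
We apply Proposition \ref{prop:T1}. Let $X_R$ be a framed deformation and let $W\to W''$ be a
surjection of finite $R$-modules. We must show that
$H^1(\cT_R\otimes_RW)\to H^1(\cT_R\otimes_RW'')$ is surjective. By induction we may assume that the
kernel $W'$ is one-dimensional. It is then enough to show that
\[
\iota:H^2(\cT)\cong H^2(\cT_R\otimes_RW')\longrightarrow H^2(\cT_R\otimes_RW)
\]
is injective.

Suppose $\iota(v)=0$ and let $\gamma\in H^{n-2}(\cA^1)$. By Proposition \ref{prop:deg}(1), applied to
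$R\to\C$, the class $\gamma$ lifts to $\gamma_R\in H^{n-2}(\cA^1_R)$. Contraction with $\gamma_R$ is a
natural transformation
\[
H^2(\cT_R\otimes_R-)\longrightarrow H^n(\cO_{X_R}\otimes_R-).
\]
Hence $\langle\gamma,v\rangle$ lies in the kernel of
\[
H^n(\cO_X)\cong H^n(\cO_{X_R}\otimes_RW')\longrightarrow H^n(\cO_{X_R}\otimes_RW).
\]
This kernel is zero by Proposition \ref{prop:deg}(1) with $p=0$. So $\langle\gamma,v\rangle=0$ for
all $\gamma$, and $v=0$ by Lemma \ref{lem:dual}.
\end{proof}

\section{Forgetting the framing}
In this section we return to deformations without extra structure.

\begin{theorem}\label{thm:big}
Let $X$ be a supermanifold such that $X_0$ is projective and $\det N\cong K^{-1}$. If
$N=L_1\oplus\dots\oplus L_m$ with all $L_i$ nef and big, then $X$ is unobstructed.
\end{theorem}

We first prove a more general criterion.

\begin{proposition}\label{prop:semi}
Assume that $X_0$ is projective, that $\det N\cong K^{-1}$, and that $N=\bigoplus_iL_i$ with all
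$L_i$ semiample. Assume in addition that for all $S$, all $i$ and all $a\ge1$
\begin{equation}\label{eq:van}
H^2(X_0,L_S^{-1})=0,\qquad H^1(X_0,L_i^a\otimes L_S^{-1})=0.
\end{equation}
Then every deformation $X_R$ of $X$ has a framing, and $X$ is unobstructed.
\end{proposition}
\begin{proof}
Filter $\cO_{X_R}$ by means of a composition series of $R$. The quotients are copies of
$\cO_X$, and we refine the filtration using the powers of $J$. This gives a finite chain of ideals
$\cO_{X_R}=\cI_0\supset\cI_1\supset\cdots\supset0$. Each $\cI_t/\cI_{t+1}$ is killed by $\cI_1$ and is a
sum of bundles $L_S^{-1}$. For $m\geq1$ the first two quotients are $\cO_{X_0}$ and $E$.

For $t\ge1$, the obstruction to lifting a line bundle from $\cO_{X_R}/\cI_t$ to $\cO_{X_R}/\cI_{t+1}$ lies in
$H^2((\cI_t/\cI_{t+1})_{\ev})$. This group is zero by \eqref{eq:van}. So each $L_i$ extends to a line bundle
$\cL_i$ on $X_R$. Again by \eqref{eq:van} we have $H^1(\cI_t\cL_i^a)=0$ for all $t$ and all $a\ge1$. Hence
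global sections of $\cL_i^a/\cI_t\cL_i^a$ lift to global sections of $\cL_i^a$, with the same parity.

The inclusion $L_i^{-1}\subset E$ is an odd section of $E\otimes L_i\subset\cL_i/\cI_2\cL_i$. Let
$\theta_i$ be an odd lift of it. Choose $k\ge2$ such that all $L_i^k$ are globally generated. By Bertini's
theorem, general sections of the $L_i^k$ have smooth zero divisors whose sum is reduced with simple
normal crossings. Let the $s_i$ be even lifts of such sections. Then $(\cL_i,\theta_i,s_i)_i$ is a framing of $X_R$.

Give $X$ the restricted framing. By Theorem \ref{thm:framed} the framed deformation $X_R$ lifts along any
surjection $R'\to R$. Forgetting the framing gives a lift of $X_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
For $m=0$ this is Theorem \ref{thm:framed}, so let $m\geq1$. For $M$ nef and big, the
Kawamata-Viehweg theorem \cite[Thm.\ 2.64]{KM} says that $H^q(K\otimes M)=0$ for $q>0$, and dually
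$H^q(M^{-1})=0$ for $q<n$. By \eqref{eq:pieces} we get
\begin{equation}\label{eq:kv}
H^q(L_i^a\otimes L_S^{-1})=H^q(K\otimes L_i^a\otimes L_{S^c})=0\qquad(q>0,\ a\ge1).
\end{equation}
Since $K^{-1}$ is nef and big we also have $H^q(\cO_{X_0})=0$ for $q>0$.

Assume $n\ge3$. Then $H^2(L_S^{-1})=0$ for all $S$, so \eqref{eq:van} holds. The $L_i$ are semiample by the
base point free theorem \cite[Thm.\ 3.3]{KM}, because $L_i$ is nef and $L_i\otimes K^{-1}$ is nef and big.
Hence Proposition \ref{prop:semi} applies.

For $n\le2$ we show that $H^2(T_X)=0$, which suffices by (D1). The $J$-adic filtration of $T_X$ has
quotients which are sums of the bundles $L_i\otimes L_S^{-1}$ and $T_0\otimes L_S^{-1}$. So the claim is clear for
$n\le1$. Let $n=2$. The bundles of the first kind have no $H^2$ by \eqref{eq:kv}. The group
$H^2(T_0\otimes L_S^{-1})$ is dual to $H^0(\Omega^1_{X_0}\otimes L_{S^c}^{-1})$. If $S^c=\emptyset$ this is zero
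by Hodge symmetry. Otherwise it is zero by Bogomolov's theorem that an invertible subsheaf of
$\Omega^1_{X_0}$ has Iitaka dimension at most one \cite[Cor.\ 6.9]{EV}.
\end{proof}

\begin{remark}\label{rem:sano}
Let $Y$ be a projective manifold and let $X$ be the split Calabi-Yau supermanifold with
$\cO_X=\cO_Y\oplus K_Y$. A deformation $Y_R$ over a purely even $R$ gives the deformation
$\cO_{Y_R}\oplus K_{Y_R/R}$ of $X$. The even part of a lift of the latter to a purely even $R'$ is a lift of
$Y_R$. So $Y$ is unobstructed whenever $X$ is. For $K_Y^{-1}$ nef and big we recover Sano's theorem. In the other
direction, any obstructed projective surface (see e.g.\ \cite{Vakil}) gives an obstructed Calabi-Yau
supermanifold of dimension $2|1$.
\end{remark}

Let $X$ be split. Then $T_X=\bigoplus_jT^{(j)}$, where $T^{(j)}$ consists of the derivations of degree $j$ of
$\Lambda^\bullet E$. There are exact sequences
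\[
0\to\Lambda^{j+1}E\otimes N\to T^{(j)}\to\Lambda^jE\otimes T_0\to0.
\]
Following Green \cite{Green}, a cocycle with values in $\exp(\bigoplus_{j\ge1}T^{(2j)})$ defines a supermanifold with
the same $X_0$ and $N$. Its term of degree two gives a class $\omega\in H^1(\Lambda^2E\otimes T_0)$, which is the
first obstruction to projectedness. In general there are obstructions to realizing a prescribed $\omega$ \cite{EL}.

\begin{corollary}\label{cor:green}
Let $X_0$ be a projective manifold of dimension $n\ge2$ and let $N$ be a sum of nef and big line bundles with
$\det N\cong K^{-1}$. Then every element of $H^1(\Lambda^2E\otimes T_0)$ is the class $\omega$ of a Calabi-Yau
supermanifold with reduction $X_0$ and odd normal bundle $N$.
\end{corollary}
\begin{proof}
Let $X$ be the split supermanifold given by $(X_0,N)$ and fix a Stein cover of $X_0$. By \eqref{eq:kv} we have
$H^2(\Lambda^3E\otimes N)=0$, so the given element lifts to a cocycle $x_1$ in $T^{(2)}$.

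Let $l\ge2$. Suppose we have cochains $x_j$ in $T^{(2j)}$ for $j<l$ such that $\exp(\sum_jx_j)$ is a cocycle modulo terms of degree
at least $2l$. Let $o$ be the term of degree $2l$ in its defect. By homogeneity $\exp(\sum_jt^jx_j)$ defines a deformation of $X$
over $\C[t]/(t^l)$, and the obstruction to lifting it to $\C[t]/(t^{l+1})$ is $[o]\,t^l$. By Theorem \ref{thm:big} the
class $[o]$ vanishes in $H^2(T_X)$, hence in the summand $H^2(T^{(2l)})$. So a suitable $x_l$ removes $o$.
The process ends once $2l>m$.

The Berezinian of the resulting supermanifold is trivial on $X_0$. The trivialization lifts because
$H^1(\Lambda^jE)=0$ for $j\ge1$, by the Kawamata-Viehweg theorem.
\end{proof}

\section{Obstructed examples}
Both examples are detected at second order.

\begin{lemma}\label{lem:bracket}
Let $(u_{ab})$ and $(v_{ab})$ be homogeneous \v Cech $1$-cocycles with values in $T_X$. If $X$ is unobstructed, then
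the $2$-cocycle $([u_{ab},v_{bc}])$ has zero class in $H^2(T_X)$.
\end{lemma}
\begin{proof}
Let $s,t$ be variables with the parities of $u,v$. Put $R'=\C[s,t]/(s^2,t^2)$ and
$g_{ab}=\exp(tv_{ab})\exp(su_{ab})$. Then $g_{ab}g_{bc}=g_{ac}(1+[su_{ab},tv_{bc}])$. So $g$ defines a deformation over
$R'/(st)$, and its obstruction class is $\pm st$ times the class in the statement.
\end{proof}

\begin{proposition}\label{prop:nef}
The Calabi-Yau supermanifold $X=(\PP^{1|2})^3$ is obstructed.
\end{proposition}
\begin{proof}
The supermanifold $C=\PP^{1|2}$ is split with $E=\cO(-1)^2$. Let $f$ be a cocycle representing a non-zero class in
$H^1(\cO(-2))\subset H^1(\cO_C)$, and let $f',f''$ be its pullbacks from the first two factors. The action of
$\mathfrak{sl}_2$ gives even vector fields $\xi,\zeta$ on the third factor with $[\xi,\zeta]\ne0$. For $u=f'\xi$ and
$v=f''\zeta$ we find $[u_{ab},v_{bc}]=f'_{ab}f''_{bc}[\xi,\zeta]$. This represents a non-zero element of the K\"unneth
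summand $H^1(\cO_C)\otimes H^1(\cO_C)\otimes H^0(T_C)$ of $H^2(T_X)$. Now apply Lemma \ref{lem:bracket}.
\end{proof}

\begin{proposition}\label{prop:ample}
For $n\ge3$ the split Calabi-Yau supermanifold $X=(\PP^n,\Omega^\bullet_{\PP^n})$ is obstructed.
\end{proposition}
\begin{proof}
Let $d$ be the exterior derivative and let $\epsilon$ be the derivation which multiplies $p$-forms by $p$. Both are global
vector fields on $X$. On the standard cover put $\kappa_{ab}=d\log(x_a/x_b)$ and
\[
u_{ab}=\kappa_{ab}\,\epsilon,\qquad v_{ab}=\kappa_{ab}\,d.
\]
These are cocycles, with $u$ odd and $v$ even. (Cocycles such as $v$ are used in \cite{Onishchik} to construct non-split
supermanifolds.) Since $\kappa_{ab}$ is closed, for a $p$-form $\beta$ we have
\[
u_{ab}v_{bc}\beta=(p+2)\,\kappa_{ab}\wedge\kappa_{bc}\wedge d\beta,\qquad
v_{bc}u_{ab}\beta=p\,\kappa_{ab}\wedge\kappa_{bc}\wedge d\beta.
\]
Hence $[u_{ab},v_{bc}]=2\,\kappa_{ab}\wedge\kappa_{bc}\wedge d$, which is a section of the summand $T^{(3)}$ of $T_X$.

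Compose the map $T^{(3)}\to\Omega^3\otimes T_0$ with the contraction $\Omega^3\otimes T_0\to\Omega^2$. For a $2$-form
$\sigma$ this sends the derivation $\sigma\wedge d$ to
\[
\sum_{i=1}^n\iota_{\partial/\partial z_i}(\sigma\wedge dz_i)=(n-2)\sigma.
\]
So the class of $([u_{ab},v_{bc}])$ maps to $2(n-2)[\kappa]^2\in H^2(\PP^n,\Omega^2)$, which is not zero. The result follows from
Lemma \ref{lem:bracket}.
\end{proof}

\appendix
\section{$T^1$-lifting with odd parameters}
The $T^1$-lifting theorem \cite{Ran,Kawamata,FM} is usually stated for commutative base rings. We include a proof which
allows odd parameters. We consider either plain or framed deformations of $X$, so that (D1)--(D3) hold and $H^1(\cT)$ is finite
dimensional.

\begin{proposition}\label{prop:T1}
Assume that for every $R\in\Art$, every deformation $X_R$ and every surjection $W\to W''$ of finite $R$-modules, the map
\[
H^1(\cT_R\otimes_RW)\longrightarrow H^1(\cT_R\otimes_RW'')
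\]
is surjective. Then every deformation lifts along every surjection in $\Art$.
\end{proposition}
\begin{proof}
Let $P=\bigoplus_rP^r$ be the free supercommutative algebra on $H^1(\cT)^\vee$, graded by polynomial degree, with
homogeneous generators $t_a$. Put $P_r=P/P^{>r}$. By (D3) the identity of $H^1(\cT)$ defines a deformation $X_1$ over $P_1$.

We first lift $X_1$ to a compatible system of deformations $X_r$ over $P_r$. Suppose that $X_r$ is given, and let
$o\in(H^2(\cT)\otimes P^{r+1})_{\ev}$ be the obstruction to lifting it to $P_{r+1}$. Fix $a$, and let $\varepsilon$ be a symbol
of square zero with the parity of $t_a$. The formula $f\mapsto f+\varepsilon\,\partial f/\partial t_a$ defines algebra maps
\[
P_{r+1}\longrightarrow P_r\oplus\varepsilon P_r,\qquad
\phi:P_r\longrightarrow P_r\oplus\varepsilon P_{r-1}.
\]
These form a morphism of small surjections, which on the kernels is
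$\varepsilon\,\partial/\partial t_a:P^{r+1}\to\varepsilon P^r$. The base change of $X_r$ along $\phi$ reduces to $X_r$ modulo
$\varepsilon$. By (D3) it is given by an even class in $H^1(\cT_{P_r}\otimes_{P_r}\varepsilon P_{r-1})$. By hypothesis this class lifts to
$H^1(\cT_{P_r}\otimes_{P_r}\varepsilon P_r)$. So the base change lifts to $P_r\oplus\varepsilon P_r$, and (D1) gives
$\partial o/\partial t_a=0$. This holds for every $a$. Euler's identity
$\sum_at_a\,\partial f/\partial t_a=(r+1)f$ for $f\in P^{r+1}$ now shows that $o=0$.

Next we claim that every deformation over any $R'\in\Art$ is induced from the system $(X_r)_r$ by an augmented algebra map $P\to R'$. We use
induction on $\dim R'$. Choose a small surjection $R'\to R$ with kernel $I\ne0$. The restriction of the deformation to $R$ is
induced by a map $P\to R$. Since $P$ is free, this map lifts to $\psi:P\to R'$. By (D2) the given deformation and the one
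induced by $\psi$ differ by an element of $(H^1(\cT)\otimes I)_{\ev}$, that is, by an even linear map $P^1\to I$. Adding this
linear map to $\psi$ on the generators changes the induced deformation by the same element, by the definition of $X_1$.
This proves the claim.

Finally, maps from $P$ lift along surjections in $\Art$. By the claim, so do deformations.
\end{proof}

\end{document}
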